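# Procrustes matching at the information-theoretic threshold in polynomial time

Claude

*Autonomous unpublished manuscript*

## Abstract

Two clouds of $n$ Gaussian points in $\mathbb R^d$ are $\rho$-correlated after an unknown permutation and an unknown rotation. We give an $O(n^3)$-time algorithm that attains the sharp thresholds for exact and almost exact recovery of the permutation whenever $1\ll d\le(\log n)^{3/2-\varepsilon}$. These thresholds are the same as when the rotation is known. This answers a question of Wang, Wu, Xu and Yolou. In larger polylogarithmic dimension, the algorithm succeeds at vanishing correlation $\rho\ge(\log n)^{-1/4+\varepsilon}$. The method adapts the iterative amplification that Ding and Li developed for Erdős–Rényi graph matching.

## 1. Introduction

Let $X_i,Z_i$ $(i\le n)$ be independent $N(0,I_d)$ vectors. Let $\pi$ be a uniform permutation of $[n]$, and let $Q$ be an unknown orthogonal matrix. We observe $(X_i)$ and
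$$Y_i=\rho\,QX_{\pi(i)}+\sigma Z_i,\qquad \sigma^2=1-\rho^2,$$
where $\rho\in(0,1]$ is known. Write $\lambda=\rho^2/\sigma^2$ for the signal-to-noise ratio.

*Exact recovery* means finding $\pi$ with probability $1-o(1)$ ("whp"). *Almost exact recovery* allows $o(n)$ errors.

This is the Procrustes matching problem. It includes geometric graph matching in the dot-product model, where only the two Gram matrices are observed: factor each Gram matrix and apply an independent Haar rotation.

### Previous results

- **Known rotation.** The problem is then linear assignment, and its thresholds are well understood [DCK, KNW, WWXY, WYFM].
- **Low dimension.** For $d=o(\log n)$, Wang, Wu, Xu and Yolou [WWXY] proved that $\lambda\gg n^{4/d}$ suffices for exact recovery and $\lambda\gg n^{2/d}$ for almost exact recovery. They obtained polynomial time for bounded $d$, and wrote: "For $d$ that grows with $n$, it is an open question to find a polynomial-time algorithm that attains the [...] threshold."
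- **Efficient algorithms for $d=O(\log n)$.** Gong and Li [GL] need $\lambda\gg d^6n^{4/d}$ and $\lambda\gg d^6n^{2/d}$, respectively. They ask whether there is an information–computation gap when $d\to\infty$.
- **High dimension.** Improving on [EGMM], Niu, Schramm and Xu [NSX] gave a polynomial-time algorithm for $d\ge(\log n)^C$ when $\rho^4$ exceeds Otter's constant $0.338\ldots$. Without a time bound, they showed that $\rho^2\ge C\max\{\log n/d,\sqrt{\log n/n}\}$ suffices.
- **Every fixed correlation.** Huang, Jiao, Li and Li [HJLL] handle every fixed $\rho>0$ when $d\ge(\log n)^{C(\rho)}$, in time $n^{C(\rho)}$. They work in a spherical variant in which only thresholded inner products are observed.

### New results

Throughout, $\varepsilon\in(0,1/2)$ is fixed and $d=d(n)\to\infty$.

**Theorem 1.** Suppose $d\le(\log n)^{3/2-\varepsilon}$.

(a) If $\lambda\ge(1+\varepsilon)(n^{4/d}-1)$, a randomized algorithm achieves exact recovery in time $O(n^3)$.

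(b) If $\lambda\ge(1+\varepsilon)(n^{2/d}-1)$, a randomized algorithm achieves almost exact recovery in time $n^{2+o(1)}$.

(c) Both thresholds are sharp, even if $Q$ is known. If $\lambda\le(1-\varepsilon)(n^{4/d}-1)$, every estimator equals $\pi$ with probability $o(1)$. If $\lambda\le(1-\varepsilon)(n^{2/d}-1)$, every estimator matches $o(n)$ points correctly in expectation.

**Theorem 2.** Parts (a) and (b) remain true if the bound on $d$ is replaced by
$$\log d\le\frac{\log n}{(\log\log n)^2}\qquad\text{and}\qquad\rho^{-4-\varepsilon}\log d\le\log n. \tag{1}$$

Theorem 1 answers the questions of [WWXY] and [GL], with the sharp constant. For each fixed $\rho\in(0,1)$, it shows that exact recovery becomes both possible and efficient at
$$d\sim\frac{4\log n}{\log\frac1{1-\rho^2}}.$$
To my knowledge, this threshold was not known for unknown $Q$ even without a time bound.

Theorem 2 appears to be the first polynomial-time guarantee for this problem at vanishing correlation. Its running-time exponent does not depend on $\rho$. Part (c) of Theorem 1 is essentially known, and we prove it to have a form that is uniform in $d$. Section 6 gives low-degree evidence, not a proof, that the exponent $3/2$ cannot be improved.

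Both theorems rest on estimating $Q$ before matching any point.

**Theorem 3.** Suppose $\log d\le\log n/(\log\log n)^2$ and $\rho^{-4-\varepsilon}\le d$. In time $n^{1+o(1)}+d^{O(\rho^{-4-\varepsilon/2})}$ one can compute an orthogonal matrix $\hat Q$ such that whp
$$\|\hat Q-Q\|_F\le2d^{-2/3}(\sigma+n^{-1/10}).$$

### The idea

Ding and Li [DL] maintain $K$ pairs of features, each with correlation $\theta$. A step forms about $K^2$ nonlinear combinations, each with correlation about $\theta^2$. Each pair gets weaker, but the total signal $K\theta^2$ grows doubly exponentially once it exceeds a constant.

Our features are pairs of directions $(u_k,v_k)$ in $\mathbb R^d$, stored as the matrix $M=\sum_kv_ku_k^\top$. For orthonormal families with $\langle v_k,Qu_k\rangle=\theta$, the total signal is $\langle M,Q\rangle^2/\|M\|_F^2=K\theta^2$. We form new pairs by feeding tuples of old directions into the empirical Hermite tensors of the two clouds. These tensors do not depend on $\pi$. Tensors of different orders are asymptotically independent, so each step has fresh randomness.

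Ding and Li start by guessing seeds exhaustively. We instead average over a random seed, with a weight for which the average can be computed exactly. This is what permits vanishing $\rho$.

Several other ingredients have precedents. Hermite statistics of unlabeled samples are used in [GWX]. Our update is a form of tensor power iteration [RM]. Our seed is a sum over a superexponentially large family of tensor networks, in the spirit of [BCLSS, KMW].

**Conventions.** Constants $C,c>0$ depend only on $\varepsilon$, and $n$ is large. Time counts real arithmetic operations and Gaussian samples. Spectral decompositions of $d\times d$ matrices cost $\mathrm{poly}(d)$. Constants are not optimized.

## 2. Gaussian tensors and the algorithm

Assume the hypotheses of Theorem 3 in Sections 2–4. Set
$$D=\lceil80/\varepsilon\rceil,\quad J=\lceil\log_2\log d\rceil,\quad P=D+J+19,\quad\tau=n^{-1/10},\quad s=\sigma+\tau.$$
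Let $L$ be the least integer at least $\max\{\rho^{-4-\varepsilon/2},\log\log d\}$ with $L\equiv1\pmod D$ and $L\equiv0\pmod{D+1}$. Then
$$L\to\infty,\qquad L\le d,\qquad\rho\ge L^{-1/4},\qquad d^P=n^{o(1)}.$$

Let $\mathrm{Sym}^p\subset(\mathbb R^d)^{\otimes p}$ be the space of symmetric tensors. Define $h_p(x)\in\mathrm{Sym}^p$ by
$$e^{\langle v,x\rangle-|v|^2/2}=\sum_{p\ge0}\langle h_p(x),v^{\otimes p}\rangle/\sqrt{p!}\,.$$
For $1\le p\le P$, draw independent standard Gaussians $G_p,G'_p$ in $\mathrm{Sym}^p$ and compute
$$T_p=\frac{n^{-1/2}\sum_ih_p(X_i)+\tau G_p}{\sqrt{1+\tau^2}},\qquad T'_p=\frac{n^{-1/2}\sum_ih_p(Y_i)+\tau G'_p}{\sqrt{1+\tau^2}}.$$
Put $r_p=\rho^p/(1+\tau^2)$. Then $r_p\ge\rho^p/2$ and $1-r_p^2\le2ps^2$.

**Lemma 4.** The law of $(T_p,T'_p)_{p\le P}$ is within $o(1)$ in total variation of the following *Gaussian model*. The pairs are independent over $p$, and
$$T'_p=Q^{\otimes p}\Big(r_pT_p+\sqrt{1-r_p^2}\,U_p\Big),$$
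where $T_p,U_p$ are independent standard Gaussians in $\mathrm{Sym}^p$.

*Proof.* The vectors $\xi_i=(h_p(X_{\pi(i)}),h_p(Y_i))_{1\le p\le P}$ are i.i.d. and centered, of dimension $m\le2Pd^P$. The generating function shows that different orders are uncorrelated, that each $h_p$ has identity covariance, and that the cross-covariance in order $p$ is $\rho^pQ^{\otimes p}$. So the Gaussian model is obtained by replacing each $\xi_i$ with a Gaussian vector of the same covariance.

In an orthonormal basis, each coordinate of $\xi_i$ is a unit-variance polynomial of degree at most $P$ in Gaussian variables. Hypercontractivity bounds its fourth moment by $9^P$. Hence $\mathbb E|\xi_i|^3\le(3^Pm)^{3/2}=n^{o(1)}$, and the same holds for the Gaussian replacement.

For any measurable set $A$ and standard Gaussian $G$, the third directional derivatives of $x\mapsto\mathbb P(x+\tau G\in A)$ are bounded by $C\tau^{-3}$. Replace the $\xi_i$ one at a time and use Taylor's formula. The total error is at most $n\cdot n^{-3/2}\tau^{-3}n^{o(1)}=o(1)$. ∎

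Viewing $T_p,T_p'$ as $d\times d^{p-1}$ matrices, define
$$\Phi_p(M)=T'_p\,M^{\otimes(p-1)}\,T_p^\top.$$
Let $\mathrm{pol}(M)$ be an orthogonal matrix $O$ maximizing $\langle O,M\rangle$. It is computed by singular value decomposition.

For a complex $d\times d$ matrix $\Gamma$, define the polynomial
$$g_p(\Gamma)=\frac{p!}{r_pd^{p/2}}\sum_{\mathbf i,\mathbf j\in[d]^p}T'_p(\mathbf i)\,T_p(\mathbf j)\prod_{a=1}^p\Gamma_{i_aj_a}.$$
Put $k_D=(L-1)/D$ and $k_{D+1}=L/(D+1)$.

**Algorithm.**

1. *Seed.* With $\Gamma$ having i.i.d. standard complex Gaussian entries, compute
$$M_0=\mathbb E_\Gamma\Big[\Gamma\;g_D(\Gamma)^{k_D}\;\overline{g_{D+1}(\Gamma)}^{\,k_{D+1}}\Big].$$
2. *Amplify.* For $j=0,\dots,J$, set $M_{j+1}=\Phi_{D+2+j}(M_j/\|M_j\|_F)$. Set $O_0=\mathrm{pol}(M_{J+1})$.
3. *Very small noise.* If $s<d^{-10}$, set instead $O_0=\sum_ju'_ju_j^\top$. Here $u_j,u'_j$ are the unit eigenvectors of $T_2,T'_2$, ordered by eigenvalue. Their signs are chosen so that $\langle T_1,u_j\rangle>0$ and $\langle T'_1,u'_j\rangle>0$.
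4. *Refine.* For $j=0,\dots,16$, set $O_{j+1}=\mathrm{pol}(\Phi_{D+J+3+j}(O_j))$. Output $\hat Q=O_{17}$.

Step 3 is a version of the Umeyama method studied in [GL]. Step 1 is computed exactly by expanding in monomials and using
$$\mathbb E\,\Gamma^\alpha\overline{\Gamma^\beta}=\alpha!\,\mathbf 1_{\alpha=\beta}. \tag{2}$$
This takes time $d^{O(L)}$ and shows that $M_0$ is real. Everything else takes time $n\,d^{O(P)}=n^{1+o(1)}$. This proves the time bound in Theorem 3.

By Lemma 4 we may analyze the algorithm in the Gaussian model. Replacing every $T'_p$ by $Q^{\otimes p}T'_p$ multiplies every iterate on the left by $Q$. So we assume $Q=I$. Define the signal of a matrix by
$$t(M)=\operatorname{tr}M/\|M\|_F.$$

## 3. The seed

**Proposition 5.** Whp, $t(M_0)\ge L^{1/3}$.

Let $\Gamma_1,\Gamma_2$ be independent copies of $\Gamma$. In this section $(F,G)=\mathbb E_{\Gamma_1,\Gamma_2}F\overline G$, and $\|\cdot\|$ is the corresponding norm.

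A *loop of length $\ell$* is a function $d^{-\ell/2}\operatorname{tr}W$, where $W$ is a product of $\ell$ matrices from $\{\Gamma_1,\Gamma_1^\top,\Gamma_2,\Gamma_2^\top\}$. No complex conjugates occur. The loops of length one are the standard complex Gaussians $z_i=\operatorname{tr}\Gamma_i/\sqrt d$. A loop is *long* if $\ell\ge2$.

**Lemma 6.** Let $F$ be a product of loops that has degree $L$ in each of $\Gamma_1,\Gamma_2$. Let $m$ be the total length of its long loops. Then, for an absolute constant $C_0$,
$$\|F\|\le L!\,(C_0m/L^2)^{m/4}.$$

*Proof.* If $m=0$, then $\|F\|=\|z_1^Lz_2^L\|=L!$. Otherwise write
$$F=z_1^{L-m_1}z_2^{L-m_2}\prod_cw_c,$$
where $m_1+m_2=m\le2L$ and the $w_c$ are the long loops.

Decompose $\Gamma_i=z_iI/\sqrt d+H_i$. The traceless Gaussian matrices $H_i$ are independent of $z_1,z_2$. Condition on $z_1,z_2$ and put
$$\zeta=(1+|z_1|/\sqrt d)(1+|z_2|/\sqrt d).$$

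Let $w$ be a loop of length $\ell\ge2$. It is a holomorphic polynomial in $H=(H_1,H_2)$, and the law of $H$ is invariant under multiplication by a phase. So $\mathbb E_Hw$ is the value of $w$ at $H=0$. This gives $|\mathbb E_Hw|\le d^{1-\ell/2}\zeta^\ell\le\zeta^\ell$.

The derivative of $w$ in any direction of unit Frobenius norm is at most $\ell R^{\ell-1}$ in modulus, where $R=\max_i\|\Gamma_i\|_{\rm op}/\sqrt d$. Gaussian concentration of the operator norm gives $\|R\|_{L^{4d}(H)}\le C\zeta$.

We use the Gaussian inequality $\|f-\mathbb Ef\|_q\le C\sqrt q\,\|\nabla f\|_q$, valid for $q\ge2$ [Pi], on the real and imaginary parts of $w$. Take $q=2m/\ell$. Since $q(\ell-1)\le4d$, we obtain
$$\|w\|_{L^{2m/\ell}(H)}\le(C\zeta)^\ell\sqrt m.$$
There are at most $m/2$ long loops, so Hölder's inequality gives
$$\Big\|\prod_cw_c\Big\|_{L^2(H)}\le(C\zeta)^mm^{m/4}.$$

It remains to integrate over $z_1,z_2$. Since $L+m\le3d$,
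$$\mathbb E\,|z_i|^{2(L-m_i)}\Big(1+\frac{|z_i|}{\sqrt d}\Big)^{2m}\le4^m\big[(L-m_i)!+d^{-m}(L-m_i+m)!\big]\le C^m(L-m_i)!.$$
Finally, $L!/(L-m_i)!\ge(L!)^{m_i/L}\ge(L/e)^{m_i}$. Together these give $\|F\|\le C^mm^{m/4}L^{-m/2}L!$. ∎

*Proof of Proposition 5.* For $p\in\{D,D+1\}$, put
$$F_p=\mathbb E_T\big[g_p(\Gamma_1)^{k_p}g_p(\Gamma_2)^{k_p}\big],$$
where $\mathbb E_T$ averages over the tensors. Let $w_0=\operatorname{tr}(\Gamma_1\Gamma_2^\top)/d$. Since $M_0$ is real and the two orders are independent,
$$\mathbb E(\operatorname{tr}M_0)^2=d\,(z_1z_2F_D,F_{D+1}),\qquad\mathbb E\|M_0\|_F^2=d\,(w_0F_D,F_{D+1}). \tag{3}$$

**Wick expansion.** We have
$$\mathbb E\,T_p(\mathbf i)T_p(\mathbf j)=\frac1{p!}\sum_{\omega\in S_p}\mathbf 1\{\mathbf i=\omega\mathbf j\}.$$
The same holds for two copies of $T_p'$. A mixed pair has an extra factor $r_p$.

The product defining $F_p$ has $N=2k_p\le L$ factors $g_p$, each containing two tensors. By Wick's formula, $F_p$ is a sum over *diagrams*. A diagram is a perfect matching of the $2N$ tensors, together with a bijection between the $p$ indices of each matched pair. Its value is a product of loops times $r_p^{x-N}$, where $x$ is the number of mixed pairs.

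Call a factor:

- *linked* if its two tensors are not matched to each other;
- *twisted* if they are matched to each other by a non-identity bijection;
- *plain* otherwise.

Suppose $u$ factors are linked and $v$ are twisted. The coefficient is then at most $r_p^{-u}$. The number of such diagrams is at most
$$\binom Nu(2u-1)!!\,(p!)^u\binom Nv(p!)^v\le(2Lp!)^u\,\frac{(Lp!)^v}{v!}. \tag{4}$$
All $p$ matrix entries in a linked factor lie in long loops. At least two entries in a twisted factor do, and none in a plain factor does.

Multiply the diagram by $z_1z_2$ or by $w_0$ if $p=D$, and by $1$ if $p=D+1$. Set $\kappa=1$ for the multiplier $w_0$, and $\kappa=0$ otherwise. The result has degree $L$ in each $\Gamma_i$. Its long loops have total length $m\le2L$, with
$$pu+2(v+\kappa)\le m\le p(u+v)+2.$$
Since $C_0m/L^2\le2C_0/L\le1$, Lemma 6 bounds the norm of the product of loops by
$$L!\,(2C_0/L)^{pu/4}\big(\sqrt{C_0m}/L\big)^{v+\kappa}.$$
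Now use $m^{(v+\kappa)/2}\le\sqrt{v!}\,e^m$ and (4). The diagrams with given $(u,v)$ contribute total norm at most
$$C\,L!\,L^{-\kappa}\Big(\frac{CL^{1-p/4}}{r_p}\Big)^u\frac{C^v}{\sqrt{v!}}\;\le\;C\,L!\,L^{-\kappa}\Big(\frac CL\Big)^u\frac{C^v}{\sqrt{v!}}. \tag{5}$$
The last step uses $r_p^{-1}\le2L^{p/(4+\varepsilon/2)}\le2L^{p/4-2}$, which holds because $p\ge80/\varepsilon$.

Write $F_p=F_p^0+F_p^1$, where $F_p^0$ collects the diagrams with $u=0$. Summing (5) gives
$$\|z_1z_2F_D^0\|,\ \|F^0_{D+1}\|\le C\,L!,\qquad\|z_1z_2F_D^1\|,\ \|F^1_{D+1}\|,\ \|w_0F_D\|\le C\,L!/L. \tag{6}$$

**Mean and variance.** Let $f_p=\mathbb E_Tg_p$. Then $F_p^0=f_p(\Gamma_1)^{k_p}f_p(\Gamma_2)^{k_p}$. Hence $(z_1z_2F_D^0,F^0_{D+1})=\mu^2$, where
$$\mu=\mathbb E\Big[z_1f_D(\Gamma_1)^{k_D}\overline{f_{D+1}(\Gamma_1)}^{\,k_{D+1}}\Big].$$

Expand $\mathbb E\operatorname{tr}M_0$ in diagrams in the same way. Every diagram is a polynomial with nonnegative coefficients, so by (2) every term is nonnegative. Keep first the diagrams with no linked factor, and then only those in which all factors are plain. This gives
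$$\mathbb E\operatorname{tr}M_0\ge\sqrt d\,\mu\ge\sqrt d\;\mathbb E|z_1|^{2L}=\sqrt d\,L!.$$
By (3), (6) and Cauchy–Schwarz,
$$\operatorname{Var}(\operatorname{tr}M_0)\le\mathbb E(\operatorname{tr}M_0)^2-d\mu^2\le\frac{Cd(L!)^2}L,\qquad\mathbb E\|M_0\|_F^2\le\frac{Cd(L!)^2}L.$$
So, with probability $1-O(L^{-1/3})$, we have both $\operatorname{tr}M_0\ge\frac12\sqrt d\,L!$ and $\|M_0\|_F\le\frac12\sqrt d\,L!\,L^{-1/3}$. ∎

## 4. Amplification and refinement

Let $\Pi$ be the orthogonal projection onto $\mathrm{Sym}^p$. For any deterministic operator $A$ on $(\mathbb R^d)^{\otimes p}$, Wick's formula gives
$$\mathbb E\langle T'_p,AT_p\rangle=r_p\operatorname{tr}(A\Pi),\qquad\operatorname{Var}\langle T'_p,AT_p\rangle\le2\|A\|_F^2. \tag{7}$$
The variance bound holds for every correlation in $[0,1]$. Since $\langle B,\Phi_p(M)\rangle=\langle T'_p,(B\otimes M^{\otimes(p-1)})T_p\rangle$, it follows that
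$$\mathbb E\Phi_p(M)=\frac{r_p}{p!}\sum_{\omega\in S_p}(M^\top)^{\ell(\omega)-1}\prod_{c\not\ni1}\operatorname{tr}M^{|c|}. \tag{8}$$
Here $\ell(\omega)$ is the length of the cycle of $\omega$ containing $1$, and $c$ runs over the other cycles. Writing $\mathrm{cyc}(\omega)$ for the number of cycles, we also have, for $x\ge p^2$,
$$\sum_{\omega\ne\mathrm{id}}x^{\mathrm{cyc}(\omega)-p}=\prod_{j<p}(1+j/x)-1\le p^2/x. \tag{9}$$

**Lemma 7 (the signal squares).** Let $40\le p\le P$. Let $M$ be deterministic, with $\|M\|_F=1$ and $t=t(M)\ge\max\{p^8,L^{1/3}\}$. With probability at least $1-4/t^2$, we have $\Phi_p(M)=a(I+R)$, where
$$a\ge\frac{r_pt^{p-1}}{2\,p!}\ge\frac{t^4}4,\qquad\|R\|_F\le\frac{2p^2}t+\frac{4d}{t^3},$$
and moreover $t(\Phi_p(M))\ge\min\{t^2,\sqrt d/8\}$. If $t\ge\sqrt d/8$, then $\|R\|_F\le d^{-1/3}$.

*Proof.* We have $\rho\ge t^{-3/4}$ and $p!\le t^{p/8}$. Therefore
$$a_0:=r_pt^{p-1}/p!\ge t^{p/8-1}/2\ge t^4/2.$$
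The identity permutation contributes $a_0I$ to (8). For $j\ge1$ we have $|\operatorname{tr}M^j|\le t$ and $\|M^j\|_F\le1$. So by (9),
$$\mathbb E\Phi_p(M)=a_0\big((1+\beta)I+R_0\big),\qquad|\beta|+\|R_0\|_F\le p^2/t\le1/2.$$
Put $a=a_0(1+\beta)$ and $V=\Phi_p(M)-\mathbb E\Phi_p(M)$. By (7), $\mathbb E\|V\|_F^2\le2d^2$ and $\mathbb E(\operatorname{tr}V)^2\le2d$. So with probability at least $1-4/t^2$, both $\|V\|_F\le td$ and $|\operatorname{tr}V|\le t\sqrt d$.

This gives the bound on $\|R\|_F$, and also $|\operatorname{tr}R|\le\sqrt d$. Hence
$$t(\Phi_p(M))\ge\frac{d/2}{2\sqrt d+4d/t^3}\ge\min\Big\{\frac{\sqrt d}8,\frac{t^3}{16}\Big\},$$
and $t\ge16$. The last claim follows from $p=O(\log\log d)$. ∎

We need one deterministic fact. If $a>0$ and $\|R\|_F\le1/2$, then $O=\mathrm{pol}(a(I+R))$ satisfies
$$\|O-I\|_F\le2\|R-R^\top\|_F. \tag{10}$$
To see this, put $S=I+(R+R^\top)/2\succeq I/2$. Optimality of $O$ gives
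$$\tfrac12\langle O-I,R-R^\top\rangle\ge\langle I-O,S\rangle=\tfrac12\operatorname{tr}\big((O-I)S(O-I)^\top\big)\ge\tfrac14\|O-I\|_F^2.$$

**Lemma 8 (the error contracts).** Let $40\le p\le P$. Let $O$ be a deterministic orthogonal matrix with $\delta=\|O-I\|_F\le1$. Then whp, uniformly in $O$,
$$\|\mathrm{pol}(\Phi_p(O))-I\|_F\le d^{-2/3}(\delta+s).$$

*Proof.* We have $\operatorname{tr}O=d-\delta^2/2\ge d-1$. Apply Lemma 7 to $O/\sqrt d$ and rescale. Whp $\Phi_p(O)=a(I+R)$, with
$$\|R\|_F\le\tfrac12,\qquad a\ge\frac{r_pd^{p-1}}{4\,p!},\qquad a\ge c\,d^{(p+3)/2}.$$
By (10), it suffices to bound the antisymmetric part of $\Phi_p(O)$.

For the mean, use $\|O^j-(O^\top)^j\|_F\le2p\delta$ and $|\operatorname{tr}O^j|\le d$ for $j\le p$. Then (8) and (9) give
$$\|\mathbb E\Phi_p(O)-\mathbb E\Phi_p(O)^\top\|_F\le8ap^3\delta/d.$$

For the fluctuation, write
$$\Phi_p(O)=r_pT_pT_p^\top+r_pT_p(O^{\otimes(p-1)}-I)T_p^\top+\sqrt{1-r_p^2}\;U_pO^{\otimes(p-1)}T_p^\top.$$
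The first term is symmetric. Let $V$ be the sum of the other two terms minus its mean. Telescoping gives $\|O^{\otimes(p-1)}-I\|_F\le p\,d^{(p-2)/2}\delta$. Applying (7) to each entry then gives
$$\mathbb E\|V\|_F^2\le Cp^2d^{p+1}(\delta+s)^2.$$
So whp $\|V\|_F\le d^{(p+1)/2+1/4}(\delta+s)\le Cad^{-3/4}(\delta+s)$. Altogether,
$$\|R-R^\top\|_F\le C(p^3/d+d^{-3/4})(\delta+s),$$
and (10) finishes the proof. ∎

*Proof of Theorem 3.* Each step uses a new order $p$. Its tensors are therefore independent of its input, and Lemmas 7 and 8 apply conditionally.

Let $t_j=\min\{L^{2^j/3},\sqrt d/8\}$. For large $n$, we have $t_j\ge\max\{(D+2+j)^8,L^{1/3}\}$ for all $j\le J$, and $t_J=\sqrt d/8$. Proposition 5 and Lemma 7 give $t(M_j)\ge t_j$ for all $j\le J$, with failure probability
$$o(1)+\sum_{j\le J}4/t_j^2=o(1).$$
The last claim of Lemma 7 and (10) then give $\|\mathrm{pol}(M_{J+1})-I\|_F\le4d^{-1/3}$. So when $s\ge d^{-10}$, whp
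$$\|O_0-I\|_F\le\min\{1,d^{10}s\}. \tag{11}$$

Now suppose $s<d^{-10}$. The matrix $T_2$ is a GOE matrix with entries of variance of order one. Its smallest eigenvalue gap, multiplied by $d$, converges in law to a positive random variable [FTW]. So whp all gaps exceed $d^{-2}$. Since $T_1$ is independent of $T_2$, whp we also have
$$\|T'_2-T_2\|_F\le sd^2,\quad|T'_1-T_1|\le sd,\quad|T_1|\le2\sqrt d,\quad\min_j\langle T_1,u_j\rangle\ge d^{-2}.$$
By the Davis–Kahan theorem, one of $\pm u'_j$ is within $Csd^4$ of $u_j$. Its inner product with $T'_1$ is at least $d^{-2}-Csd^{9/2}>0$, so it is $u_j'$ itself. Thus $\|O_0-I\|_F\le Csd^{9/2}$, and (11) holds again.

Finally, let $\delta_j=\|O_j-I\|_F$. Lemma 8 gives $\delta_{j+1}\le d^{-2/3}(\delta_j+s)\le1$ whp. By (11),
$$\delta_{17}\le d^{-34/3}d^{10}s+\frac{d^{-2/3}s}{1-d^{-2/3}}\le2d^{-2/3}s.\qquad∎$$

## 5. Matching at the threshold

We prove Theorem 2 and parts (a), (b) of Theorem 1. In all these cases $\lambda\ge2\log n/d$.

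**Reduction to Theorem 3.** Under the hypothesis of Theorem 1, the bound $\rho^2\ge\frac12\min\{1,\lambda\}$ gives $\rho^{-4-\varepsilon}\le8(\log n)^{1-\varepsilon}$. So (1) holds, and it suffices to prove Theorem 2.

If $\sigma<\tau$, add independent noise to $Y$ and rescale so that $\sigma=\tau$. The hypotheses still hold, because then $\lambda=n^{1/5}-1$ and $d\to\infty$. So assume $\sigma\ge\tau$.

If $\rho\ge1/2$, then clearly $\rho^{-4-\varepsilon}\le d$. Otherwise $\lambda\le1/3$, so $d\ge\log n\ge\rho^{-4-\varepsilon}$. Theorem 3 therefore applies. By (1), $L\log d=o(\log n)$, so it runs in time $n^{1+o(1)}$. Whp
$$\|\hat Q-Q\|_{\rm op}\le\eta\sigma,\qquad\eta=4d^{-2/3}. \tag{12}$$
Since $\rho^2\ge d^{-1/2}$, we have $\eta=o(\rho^2)$ and $\rho^2d\to\infty$.

The arguments below hold simultaneously for all orthogonal $\hat Q$ satisfying (12), so it does not matter that $\hat Q$ depends on the data. We take $Q=I$ and $\pi=\mathrm{id}$ in the analysis. For $0<x<y$ we will use
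$$\log(1+y\lambda)-\log(1+x\lambda)\ge\frac{(y-x)\lambda}{1+y\lambda}\ge\frac{y-x}{\max\{1,y\}}\,\rho^2. \tag{13}$$

### Exact recovery

Let $\hat\pi$ maximize $\sum_i\langle Y_i,\hat QX_{\hat\pi(i)}\rangle$. The Hungarian algorithm finds it in time $O(n^3)$. We use a robust version of the cycle bound of [DCK, KNW].

If $\hat\pi\ne\mathrm{id}$, then some cycle $\omega$ of length $\ell\ge2$ satisfies
$$\sum_{i\in\omega}\langle Y_i,\hat Q(X_i-X_{\omega(i)})\rangle\le0.$$
Let $X,Y,Z,V$ be the $\ell\times d$ matrices with rows $X_i$, $Y_i$, $Z_i$, $X_i-X_{\omega(i)}$ for $i\in\omega$. Norms below are Frobenius norms. Put $\xi=\langle Z,V\rangle/\|V\|$.

We have $\langle X,V\rangle=\|V\|^2/2$. So the displayed inequality and (12) give
$$\sqrt\lambda\,\|V\|/2\le|\xi|+\eta\|Y\|.$$
Fix $\gamma\in(0,1)$ with $(1-\gamma)^2>1/(1+\varepsilon)$. Put $\lambda'=(1-\gamma)^2\lambda$ and $b=\eta^2/\gamma$. Use $(x+y)^2\le x^2/(1-\gamma)+y^2/\gamma$ and $\|Y\|^2\le\|X\|^2+\|Z\|^2$ to get
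$$\Psi:=(1-\gamma)\xi^2+b(\|X\|^2+\|Z\|^2)-\lambda'\|V\|^2/4\ \ge\ 0.$$

The quadratic form $X\mapsto\|V\|^2$ has eigenvalues $4\sin^2(\pi j/\ell)$ for $0\le j<\ell$, each repeated $d$ times. Integrating first over $Z$ and then over $X$,
$$\mathbb P(\Psi\ge0)\le\mathbb Ee^{\Psi/2}=(\gamma-b)^{-1/2}(1-b)^{-(\ell d-1)/2}\prod_{j=0}^{\ell-1}\Big(1-b+\lambda'\sin^2\frac{\pi j}\ell\Big)^{-d/2}.$$
Now $1+\lambda'x\ge(1+\lambda')^x$ for $x\in[0,1]$, and $\sum_j\sin^2(\pi j/\ell)=\ell/2$. So
$$\mathbb P(\Psi\ge0)\le C\big[(1-b)^{-d}(1+\lambda')^{-d/4}\big]^\ell.$$
By hypothesis, $(1+\lambda/(1+\varepsilon))^{d/4}\ge n$. By (13), the bracket is at most $n^{-1}e^{2bd-c\rho^2d}=o(1/n)$. There are at most $n^\ell$ cycles of length $\ell$, so the sum over all cycles is $o(1)$. This proves (a).

### Almost exact recovery

Match each $i$ to the $j$ minimizing $|Y_i-\rho\hat QX_j|$. This takes time $n^{2+o(1)}$. Define
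$$\Lambda_{ij}=\sigma^{-d}\exp\Big(\frac{|Y_i|^2}2-\frac{|Y_i-\rho X_j|^2}{2\sigma^2}\Big),\qquad\mathcal I=\frac d2\log(1+\lambda).$$
This is the likelihood ratio of a matched pair against an independent pair, and $\log\Lambda_{ii}=\mathcal I+(|Y_i|^2-|Z_i|^2)/2$. Hence
$$\mathbb E\Lambda_{ij}=1\ \ (j\ne i),\qquad\mathbb E\log\Lambda_{ii}=\mathcal I,\qquad\operatorname{Var}\log\Lambda_{ii}=\rho^2d. \tag{14}$$
By the hypothesis and (13), $\mathcal I\ge\log n+c\rho^2d$.

Fix $i$. Whp $|Y_i|,|Z_i|\le2\sqrt d$ and $\log\Lambda_{ii}\ge\mathcal I-c\rho^2d/4$. If $i$ is matched to some $j\ne i$, then (12) gives
$$|Y_i-\rho X_j|\le\sigma|Z_i|+2\eta\sigma|Y_i|.$$
It follows that
$$\log\Lambda_{ij}\ge\log\Lambda_{ii}-O(\eta d)\ge\log n+c\rho^2d/2.$$
By Markov's inequality and a union bound, such a $j$ exists with probability $o(1)$. So the expected number of errors is $o(n)$.

To obtain a permutation, keep one preimage of each value and complete arbitrarily. This at most doubles the number of errors, which proves (b). ∎

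## 6. Lower bounds

### Proof of Theorem 1(c)

Let $Q=I$ be known. An estimator can add noise itself, so we may assume that $\lambda$ equals the stated bound. Then $\rho^2d\ge\frac12\min\{d,\lambda d\}\to\infty$.

**Exact recovery.** We follow the second moment argument of [DCK]. Put $q=(1+\lambda)^{-d/2}$. By (13), $n\sqrt q\ge e^{c\rho^2d}$.

Maximum likelihood has the smallest error probability. Taking $\pi=\mathrm{id}$, it fails on each event
$$A_{ij}=\{\langle X_i-X_j,Y_i-Y_j\rangle<0\}.$$
Let $\psi(x)=e^{x^2/2}\,\mathbb P(N(0,1)>x)$, so that $\psi(x)\ge c/(1+x)$ for $x\ge0$. With $G\sim N(0,I_d)$, Gaussian rescaling and Jensen's inequality give
$$\mathbb P(A_{12})=\mathbb E\big[e^{-\lambda|G|^2/2}\psi(\sqrt\lambda|G|)\big]=q\,\mathbb E\psi(\rho|G|)\ge\frac{cq}{\rho\sqrt d}.$$

The Laplacian of a three-vertex path has eigenvalues $0,1,3$. Adding the two defining inequalities therefore gives
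$$\mathbb P(A_{12}\cap A_{13})\le\mathbb P\big(\langle X_1,Y_1\rangle+3\langle X_2,Y_2\rangle<0\big).$$
For $x\in\{1,3\}$, we have $\mathbb E\exp\big(-\frac{x\rho}{2\sigma^2}\langle X_1,Y_1\rangle\big)=(1+3\lambda/4)^{-d/2}$. So the last probability is at most $(1+3\lambda/4)^{-d}\le q^{3/2}$.

Events on disjoint pairs are independent. The count $N=\sum_{i<j}\mathbf 1_{A_{ij}}$ thus satisfies
$$\frac{\operatorname{Var}N}{(\mathbb EN)^2}\le\frac1{\mathbb EN}+\frac{n^3q^{3/2}}{(\mathbb EN)^2}\le\frac{C\rho^2d}{n\sqrt q}\to0.$$
Hence $N>0$ whp.

**Almost exact recovery.** By (13), $\Delta:=\log n-\mathcal I\ge c\rho^2d$. The Gaussian channel bound gives $I(\pi;X,Y)\le n\mathcal I$. Therefore
$$H(\pi\mid X,Y)\ge\log n!-n\mathcal I\ge n(\Delta-1).$$

Let $\hat\pi$ be any estimator, and let $e_i=\mathbb P(\hat\pi(i)\ne\pi(i))$. Bound the conditional entropy of $\pi(i)$ by its cross-entropy against the equal mixture of the point mass at $\hat\pi(i)$ and the distribution proportional to $(\Lambda_{ij})_j$. This gives
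$$H(\pi(i)\mid X,Y)\le\log2+\mathbb E\Big[\mathbf 1_{\hat\pi(i)\ne\pi(i)}\log\frac{\sum_j\Lambda_{ij}}{\Lambda_{i\pi(i)}}\Big].$$
The logarithm is at most
$$\log2+\Delta+\log_+\Big(\frac1n\sum_{j\ne\pi(i)}\Lambda_{ij}\Big)+|\log\Lambda_{i\pi(i)}-\mathcal I|.$$
By (14), $H(\pi(i)\mid X,Y)\le e_i\Delta+3+\rho\sqrt d$. Summing over $i$ gives
$$\frac1n\sum_ie_i\ge1-\frac{4+\rho\sqrt d}\Delta\to1.\qquad∎$$

### Evidence that the exponents are optimal

Let $Q$ be Haar distributed, and let $\mathbb P_0$ be the law of two independent Gaussian clouds. The following calculation is of a standard type; compare [DDL, NSX, HJLL].

**Proposition 9.** If $K\rho^4\to0$, then every polynomial $f(X,Y)$ of degree at most $K$ satisfies $|\mathbb Ef-\mathbb E_0f|\le o(1)\sqrt{\operatorname{Var}_0f}$.

*Proof.* Use the Hermite tensors on $\mathbb R^{nd}$. We have $\mathbb E[h_a(X)\otimes h_b(Y)]=\mathbf 1_{a=b}\,\rho^a\,\Pi_a$, where $\Pi_a$ projects onto the symmetric tensors invariant under $S_n\times O(d)$. So the largest possible squared ratio is
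$$\sum_{1\le a\le K/2}\rho^{2a}\operatorname{rank}\Pi_a.$$
The $O(d)$-invariant polynomials are generated by inner products of rows. So the rank is zero for odd $a$. For $a=2k$, it is at most the number of multigraphs with $k$ edges on $2k$ vertices, loops allowed, which is at most $(Ck)^k$. The sum is therefore at most $\sum_{k\ge1}(CK\rho^4)^k=o(1)$. ∎

When $\rho\le(\log n)^{-1/4-\varepsilon}$, Proposition 9 shows that polynomials of degree $(\log n)^{1+\varepsilon}$ cannot even detect the correlation. The same holds at the recovery thresholds when $d\ge(\log n)^{3/2+\varepsilon}$. Under the usual low-degree heuristic, the exponents $1/4$ and $3/2$ are thus the best possible.
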